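\documentclass[journal]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{On the Joint Range of $f$-divergences\\ over Small Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every point in the joint range of two $f$-divergences is matched by distributions on two points, without taking a convex hull, up to a factor equal to the golden ratio. The same holds for $m$ divergences on $m$ points. The factor is optimal for every $m\geq2$, and on $m-1$ points no factor suffices.
\end{abstract}

\section{Divergences and alphabet size}

\IEEEPARstart{I}{nequalities} between the $f$-divergences of Csisz\'ar \cite{Csiszar}, Morimoto \cite{Morimoto}, and Ali and Silvey \cite{Ali} are much easier to verify on a small alphabet than in general. Harremo\"es and Vajda \cite{HV} proved that the joint range of two $f$-divergences is the convex hull of their range over binary distributions, and that four points suffice to attain it. Guntuboyina, Saha, and Schiebinger \cite[Thm.~4.1]{GSS} showed that $m+2$ points suffice for $m$ divergences, and this is the bound used in recent work \cite{Sason}. These results do not tell us how much the convex hull adds or, more generally, how much is lost on an alphabet that is too small. In this paper we determine the worst relative loss for every number of divergences and every alphabet size.

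Consider a convex function $f$ on $(0,\infty)$ with $f(1)=0$, and put $f(0)=\lim_{t\to0}f(t)$ and $f^{\ast}(0)=\lim_{t\to\infty}f(t)/t$. If the distributions $P$ and $Q$ have densities $p$ and $q$, then
\[
D_f(P,Q)=\int_{\{q>0\}}f\left(\frac pq\right)dQ+f^{\ast}(0)P(q=0),
\]
where $0\cdot\infty=0$. We make no assumption of smoothness, boundedness or absolute continuity.

\begin{example}
The binary range of total variation and Jensen--Shannon divergence is not convex \cite{Briet,HV}. Near the origin, three points give almost twice as much Jensen--Shannon divergence as two points with the same total variation. The computation is in Section~\ref{sec:ex}.
\end{example}

We shall see that this factor 2 is the worst possible. Let $m\geq2$ and suppose that $m$ divergences of $(P,Q)$ are finite. Then there are $P',Q'$ on $m$ points such that, for all $i$,
\begin{equation}
\tfrac12D_{f_i}(P,Q)\leq D_{f_i}(P',Q')\leq D_{f_i}(P,Q).\label{half}
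\end{equation}
If errors in both directions are allowed, one can instead obtain
\begin{equation}
\varphi^{-1}D_{f_i}(P,Q)\leq D_{f_i}(P',Q')\leq\varphi D_{f_i}(P,Q),\label{golden}
\end{equation}
where $\varphi=(1+\sqrt5)/2$. Both constants are optimal for every $m\geq2$. On $m+1$ points there is no loss, and on $m-1$ points the loss is unbounded. Theorem~\ref{main} contains these statements and gives the whole trade-off between the upper and the lower factor.

A related question is how much of a single divergence survives quantization of a given pair \cite{BNOP,PJL}. There the loss depends on the pair and can be arbitrarily large. We do not require $(P',Q')$ to be a quantization of $(P,Q)$, and our constants depend neither on the pair nor on the divergences.

\section{Joint range on $m$ points}\label{sec:range}

Inequalities between vectors are understood coordinatewise.

\begin{definition}
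The \emph{joint range} $\cR$ of $f_1,\dots,f_m$ is the set of points in $\mathbb{R}^m$ of the form $(D_{f_1}(P,Q),\dots,D_{f_m}(P,Q))$. The subset obtained from distributions on $d$ points is denoted $\cR_d$. For $C>0$, let $\theta_{m,d}(C)$ be the supremum of all $\theta\geq0$ such that, for all $f_1,\dots,f_m$ and all $z\in\cR$, there is a $y\in\cR_d$ with
\begin{equation}
\theta z\leq y\leq Cz.\label{box}
\end{equation}
\end{definition}

It is convenient to replace the pair $(P,Q)$ by the random variable $X=(p-q)/(p+q)$ under $(P+Q)/2$. It takes values in $[-1,1]$ and has mean zero. Every law $\mu$ with these properties occurs, namely for $dP=(1+x)\,d\mu$ and $dQ=(1-x)\,d\mu$. We have
\[
D_f(P,Q)=\E F(X),\qquad F(x)=(1-x)f\left(\frac{1+x}{1-x}\right),
\]
where $F(\pm1)$ are defined as limits and may be $+\infty$. The map $f\mapsto F$ is a bijection onto the convex functions on $(-1,1)$ that vanish at $0$. From now on $F=(F_1,\dots,F_m)$. Thus $\cR$ consists of the finite vectors $\E F(X)$, and $\cR_d$ of those for which $X$ has at most $d$ values. Mixing laws shows that $\cR$ is convex, as in \cite{HV}, and $X=0$ shows that $0\in\cR_1$.

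The first lemma is a direct application of a classical theorem, and we include it for completeness.

\begin{lemma}\label{fenchel}
We have $\cR=\cR_{m+1}$.
\end{lemma}

\begin{IEEEproof}
The mean of an integrable random vector lies in the convex hull of any set that contains its values. Hence $(0,\E F(X))$ is a convex combination of finitely many points $(x,F(x))$ with $F(x)$ finite. These points lie on a compact arc of the graph of $F$ in $\mathbb{R}^{m+1}$. By Fenchel's theorem \cite[Thm.~18]{Eggleston}, every point in the convex hull of a compact connected subset of $\mathbb{R}^n$ is a convex combination of $n$ of its points. Take $n=m+1$.
\end{IEEEproof}

Next we use the integral representation of divergences \cite{LV}, which is also the starting point of \cite{GSS}. Let $\nu_i$ be the second derivative of $F_i$, a positive measure on $(-1,1)$. For $X$ with mean zero put
\[
\psi_X(t)=\E(X-t)_+-(-t)_+ .
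\]
This equals $\E(X-t)_+$ for $t\geq0$ and $\E(t-X)_+$ for $t\leq0$, so it is non-negative. Taylor's formula at $0$ gives
\[
\E F(X)=I(\psi_X),\qquad\text{where } I_i(\psi)=\int\psi\,d\nu_i .
\]

For $v=(\alpha,\beta)\in[0,1]^2$ define the \emph{tent}
\[
T_v(t)=\frac{\left(\min\{\beta(\alpha+t),\alpha(\beta-t)\}\right)_+}{\alpha+\beta},
\]
with $T_v=0$ if $\alpha\beta=0$. It is the function $\psi_X$ of the mean zero variable with values in $\{-\alpha,\beta\}$. On $[-\alpha,\beta]$ it is the gap between the convex function $(-t)_+$ and its chord, and elsewhere it vanishes. Therefore $T_v(t)$ is non-decreasing in $v$. It is also continuous in $v$.

\begin{lemma}\label{tents}
A maximum of $n$ tents equals $\psi_Y$ for a mean zero variable $Y$ with at most $n+1$ values, all in $[-1,1]$. Conversely, let $X$ have mean zero and take the values $x_0<\dots<x_n$ with positive probabilities. Then $\psi_X=\max_{1\leq j\leq n}T_{v_j}$, where
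\begin{equation}
v_j=\left(-\E[X\mid X<x_j],\ \E[X\mid X\geq x_j]\right).\label{vj}
\end{equation}
\end{lemma}

\begin{IEEEproof}
Adding $(-t)_+$ to a maximum of $n$ tents gives the maximum of $-t$, $0$ and at most $n$ other affine functions. This convex function has at most $n+1$ corners. It equals $-t$ for $t\leq-1$ and $0$ for $t\geq1$. Its second derivative is therefore the required law of $Y$.

For the converse let $w_k$ be the probability of $x_k$. Then $\E(X-t)_+$ is the maximum of $-t$, $0$ and the functions $\sum_{k\geq j}w_k(x_k-t)$ for $1\leq j\leq n$. With $v_j=(\alpha,\beta)$, the $j$th of these is $\alpha(\beta-t)/(\alpha+\beta)$, the chord that defines $T_{v_j}$.
\end{IEEEproof}

So a pair on $m+1$ points is described by $m$ tents, and we have to get rid of one. If none can simply be deleted, then each tent is responsible for exactly one divergence, and this makes a topological argument possible. The idea of sliding one point along a curve towards another comes from Fenchel's theorem and from \cite{HV}.

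\begin{lemma}\label{key}
Let $m\geq2$ and let $v_1,\dots,v_m\leq\bar v$, where $I(T_{\bar v})$ is finite. Put
\[
\psi=\max_kT_{v_k},\qquad\psi^{j}=\max_{k\neq j}T_{v_k}.
\]
Assume that $u\in\mathbb{R}^m$ satisfies
\begin{equation}
\max\{I_i(T_{v_j}),I_i(\psi^j)\}\geq u_i\quad\text{for all }i,j.\label{hyp}
\end{equation}
Then there is a $y\in\cR_m$ with $u\leq y\leq I(\psi)$.
\end{lemma}

\begin{IEEEproof}
Let $K$ be the set of all vectors $I(\chi)$, where $\chi$ is a maximum of $m-1$ tents with parameters at most $\bar v$. By dominated convergence $I(\chi)$ is continuous in the parameters, so $K$ is compact. By Lemma~\ref{tents}, $K\subseteq\cR_m$.

If $I(\psi^j)\geq u$ for some $j$, take $y=I(\psi^j)$. Otherwise each $j$ has an index $i$ with $I_i(\psi^j)<u_i$. For this index (\ref{hyp}) gives $I_i(T_{v_j})\geq u_i$, and hence $I_i(\psi^k)\geq u_i$ for all $k\neq j$. Thus different $j$ have different indices. After renumbering the divergences we have
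\[
0\leq I_j(\psi^j)<u_j\leq I_j(T_{v_j}),\qquad j=1,\dots,m.
\]
We shall prove that $u\in K$, which suffices because $u\leq I(\psi)$. Suppose that $u\notin K$. As $K$ is closed, for $\lambda<1$ close to $1$ the point $u'=\lambda u$ lies outside $K$ and satisfies
\begin{equation}
I_j(\psi^j)<u'_j<I_j(T_{v_j}),\qquad j=1,\dots,m.\label{strict}
\end{equation}

Let $v(\tau)$, $0\leq\tau\leq1$, run along the segment from $v_1$ to the coordinatewise maximum of $v_1$ and $v_2$, and then along the segment to $v_2$. For each $\tau$ we have $v(\tau)\geq v_1$ or $v(\tau)\geq v_2$. For $s$ in the cube $[0,1]^m$ define
\[
H_\tau(s)=I\left(\max\{T_{s_1v(\tau)},T_{s_2v_2},\dots,T_{s_mv_m}\}\right).
\]
This is continuous in $(\tau,s)$, and it avoids $u'$ on the boundary of the cube:
\begin{enumerate}
\item If some $s_j=0$, then $H_\tau(s)\in K$.
\item If some $s_j=1$, then the maximum dominates one of the original tents $T_{v_k}$. By (\ref{strict}), the $k$th coordinate of $H_\tau(s)$ exceeds $u'_k$.
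\end{enumerate}
By homotopy invariance \cite[Ch.~1]{Deimling}, the maps $H_0$ and $H_1$ have the same Brouwer degree at $u'$.

By (\ref{strict}), the $j$th coordinate of $H_0-u'$ is negative on the face $s_j=0$ and positive on the face $s_j=1$. As in the Poincar\'e--Miranda theorem, the linear homotopy from $H_0-u'$ to $s\mapsto s-(\frac12,\dots,\frac12)$ has no zero on the boundary. So $H_0$ has degree $1$ at $u'$.

At $\tau=1$ the first two tents are $T_{s_1v_2}$ and $T_{s_2v_2}$, and one of them dominates the other. Hence $H_1$ maps the whole cube into $K$ and has degree $0$ at $u'$. This is a contradiction.
\end{IEEEproof}

\begin{theorem}\label{main}
For all $m\geq2$, $d\geq1$ and $C>0$,
\[
\theta_{m,d}(C)=
\begin{cases}
0, & d<m,\\[3pt]
\min\left\{\dfrac C2,\dfrac C{1+C}\right\}, & d=m,\\[8pt]
\min\{C,1\}, & d>m,
\end{cases}
\]
and the supremum is attained. In particular, (\ref{half}) and (\ref{golden}) can be achieved on $m$ points, and their constants are optimal.
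\end{theorem}

\begin{IEEEproof}
We prove here that the stated values can be achieved. The upper bounds are proved in Section~\ref{sec:opt}. For $d<m$ take $y=0$. For $d>m$ take $y=\min\{C,1\}z$, which lies in $\cR=\cR_{m+1}$ by convexity and Lemma~\ref{fenchel}.

Let $d=m$, and assume first that $C\geq1$. Put $\theta=C/(1+C)$. Write $z=\E F(X)$, where $X$ has at most $m+1$ values. If it has fewer, take $y=z$. Otherwise let $x_0<\dots<x_m$ be the values and $\mu$ the law of $X$. The function $F$ is finite on $[x_0,x_m]$, so $I(T_{\bar v})$ is finite for $\bar v=(-x_0,x_m)$.

Choose $k$ with $x_{k-1}<0\leq x_k$. Let $\mu_0$ be the mean zero law on $\{x_{k-1},x_k\}$, let $T$ be its tent, and put $b=I(T)$. For any mean zero law with support $\{x_0,\dots,x_m\}$, the parameters (\ref{vj}) satisfy $v_j\leq\bar v$ for all $j$ and $v_k\geq(-x_{k-1},x_k)$. Therefore
\begin{equation}
T\leq T_{v_k}.\label{central}
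\end{equation}
In particular $0\leq b\leq z$.

For $1\leq c\leq C$ consider the signed measure
\[
\mu_c=c\mu-(c-1)\mu_0 .
\]
It has total mass $1$ and mean zero, and
\[
z\leq\int F\,d\mu_c=cz-(c-1)b\leq Cz .
\]
If one of its $m+1$ weights vanishes for some $c\in[1,C]$, then the smallest such $c$ gives a law on at most $m$ points, and (\ref{box}) holds.

Otherwise $\mu_C$ is a law with $m+1$ positive weights. Let $T_{v_1},\dots,T_{v_m}$ be its tents, and define $\psi$ and $\psi^j$ as in Lemma~\ref{key}. Then $I(\psi)=Cz-(C-1)b\leq Cz$. We verify (\ref{hyp}) for $u=\theta z$.

If $b_i\geq\theta z_i$, then (\ref{hyp}) follows from (\ref{central}), because either $j=k$ or $T_{v_k}\leq\psi^j$. If $b_i<\theta z_i$, we use $T_{v_j}+\psi^j\geq\psi$ and obtain
\begin{align*}
I_i(T_{v_j})+I_i(\psi^j)&\geq Cz_i-(C-1)b_i\\
&\geq\left(C-(C-1)\theta\right)z_i=2\theta z_i .
\end{align*}
So (\ref{hyp}) holds in both cases, and Lemma~\ref{key} gives (\ref{box}).

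For $C<1$ apply the case $C=1$ to the point $Cz\in\cR$. This gives $\theta=C/2$. Finally, (\ref{half}) is the case $C=1$, and (\ref{golden}) is the case $C=\varphi$, which is the solution of $C/(1+C)=1/C$.
\end{IEEEproof}

When one divergence is maximized under upper bounds on $m-1$ others, $m+1$ points give the exact supremum \cite[Thm.~2.1]{GSS}. The next theorem gives the loss on every smaller alphabet. The averaging step is of a kind familiar from quantization (cf.\ \cite{BNOP}).

\begin{theorem}\label{one}
Let $m\geq2$ and $2\leq d\leq m+1$. For every $z\in\cR$ there is a $y\in\cR_d$ with
\[
y\leq z\quad\text{and}\quad y_m\geq\frac{d-1}{m}\,z_m .
\]
The constant $(d-1)/m$ is optimal.
\end{theorem}

\begin{IEEEproof}
By Lemmas~\ref{fenchel} and~\ref{tents}, $z=I(\psi)$ where $\psi$ is a maximum of $m$ tents, some of which may be zero. Choose $d-1$ of the $m$ tents uniformly at random and let $\chi$ be their maximum. Then $I(\chi)\in\cR_d$ and $I(\chi)\leq z$. For each $t$ we have $\chi(t)=\psi(t)$ with probability at least $(d-1)/m$. Hence the mean of $I_m(\chi)$ is at least $(d-1)z_m/m$. Optimality is proved in Section~\ref{sec:opt}.
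\end{IEEEproof}

For instance, let $\Phi$ be any non-decreasing function. If $D_g\leq\Phi(D_f)$ holds for binary distributions, then $D_g\leq2\Phi(D_f)$ holds whenever both divergences are finite. In the same way $D_g\geq\Phi(D_f)$ for binary distributions implies $D_g\geq\Phi(D_f/2)$. No concavity or convexity of $\Phi$ is needed.

\section{Optimality of the constants}\label{sec:opt}

For $d>m$ the bound $\theta\leq C$ is obvious, and $\theta\leq1$ follows by taking a bounded divergence at its maximum. For the remaining bounds we construct divergences each of which uses up one point of the alphabet.

We work with convex functions and mean zero variables on the whole real line. For an integer $r\geq0$ and a large integer $N$ put
\begin{align*}
h_k(x)&=N^{2k}(x-2k)_+,\qquad k=1,\dots,r,\\
h_0(x)&=N(|x|-1)_++\sum_{k=2}^rN^{2k-1}(x-2k+1)_+ .
\end{align*}
Let $X_0$ be a mean zero variable with values in $[-1,1]$. Let $X_N'$ equal $2k+1$ with probability $N^{-2k}$ for $k=1,\dots,r$, and let it be distributed as $X_0$ with the remaining probability. Put $X_N=X_N'-\E X_N'$. Since $0\leq\E X_N'=O(N^{-2})$, we get
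\begin{equation}
\begin{gathered}
\E h_0(X_N)\to0,\qquad\E h_k(X_N)\to1\quad(k\geq1),\\
\E G(X_N)\to\E G(X_0)
\end{gathered}\label{limits}
\end{equation}
for every fixed Lipschitz function $G$. For large $N$ the variable $X_N/(2r+2)$ has values in $(-1,1)$. After this change of scale, each example below is an example of bounded $f$-divergences.

\begin{lemma}\label{count}
Let $Y_N$ be mean zero variables with at most $d$ values, and assume that $\E h_0(Y_N)$ is bounded. Then along a subsequence $\E h_k(Y_N)\to c_k\in[0,\infty]$ for $k=1,\dots,r$, and $\E G(Y_N)\to\E G(Y)$ for all Lipschitz functions $G$. Here $Y$ has mean zero, lies in $[-1,1]$, and has at most $d-n$ values, where $n$ is the number of indices with $c_k>0$.
\end{lemma}

\begin{IEEEproof}
We have $\E(|Y_N|-1)_+=O(1/N)$. So $Y_N$ differs from its truncation to $[-1,1]$ by $O(1/N)$ in $L^1$. Weak compactness of the laws on $[-1,1]$ now gives everything except the number of values.

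Let $1\leq k<r$. For $x>2k+2$ we have
\[
h_k(x)\leq2N^{2k}(x-2k-1)\leq\frac2Nh_0(x).
\]
Hence the values above $2k+2$ contribute $O(1/N)$ to $\E h_k(Y_N)$. If $c_k>0$, then $Y_N$ must eventually have a value in $(2k,2k+2]$. If $c_r>0$, it must eventually have a value in $(2r,\infty)$. These intervals are disjoint, so at most $d-n$ values of $Y_N$ lie in $(-2,2)$. The weak limit $Y$ then has at most $d-n$ values.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the upper bounds in Theorems~\ref{main} and~\ref{one}]
In each case we put $z=\E F(X_N)$ and suppose that, for all large $N$, a variable $Y_N$ with at most $d$ values provides the required point $y=\E F(Y_N)$. The upper bound on $y_1$ keeps $\E h_0(Y_N)$ bounded, so Lemma~\ref{count} applies. The limit of $z$ is given by (\ref{limits}). Except in Case 3, $X_0=\pm1$ with equal probabilities. In Cases 1--3 we assume (\ref{box}) with $\theta>0$.

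\emph{Case 1: $d<m$.} Take $r=m-2$ and
\[
F=(h_0,\ |x|,\ h_1,\dots,h_{m-2}),
\]
so that $z\to(0,1,\dots,1)$. All $c_k$ are positive, so $Y$ has only one value and $Y=0$. The second coordinate requires $\E|Y|\geq\theta$, which is impossible.

\emph{Case 2: $d=m$, the bound $C/(1+C)$.} Take $r=m-1$ and
\[
F=(h_0+h_1,\ C|x|+h_1,\ h_2,\dots,h_{m-1}),
\]
so that $z\to(1,1+C,1,\dots,1)$. We have $c_1\leq C$ and $c_k>0$ for $k\geq2$. The coordinate $y_2$ tends to $C\,\E|Y|+c_1$. If $c_1=0$, this is at most $C$ because $|Y|\leq1$. If $c_1>0$, then $Y=0$, and again the limit is at most $C$. Hence $\theta(1+C)\leq C$.

\emph{Case 3: $d=m$, the bound $C/2$.} Fix $0<\varepsilon<1$ with $C\varepsilon<1/2$. Let $X_0$ equal each of $\pm1$ with probability $\varepsilon/2$, and $0$ otherwise. Take $r=m-2$ and
\[
F=(h_0+|x|,\ (2|x|-1)_+,\ h_1,\dots,h_{m-2}),
\]
so that $z\to(\varepsilon,\varepsilon,1,\dots,1)$. All $c_k$ are positive, so $Y$ has at most two values. Since $\E|Y|\leq C\varepsilon<1/2$, at most one of them has modulus above $1/2$. That value contributes exactly half of $\E|Y|$, because $Y$ has mean zero. As $(2|x|-1)_+\leq|x|$ on $[-1,1]$, we obtain
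\[
\theta\varepsilon\leq\E(2|Y|-1)_+\leq\tfrac12\E|Y|\leq\tfrac12C\varepsilon .
\]

\emph{Case 4: Theorem~\ref{one}.} Take $r=m-1$ and
\[
F=\Big(h_0+h_1,\dots,h_0+h_{m-1},\ |x|+\sum_{k=1}^{m-1}h_k\Big),
\]
so that $z\to(1,\dots,1,m)$. From $y\leq z$ we get $c_k\leq1$ for all $k$, so the limit of $y_m$ is at most $\E|Y|+n$. Either $n\leq d-2$, or $n=d-1$ and $Y=0$. In both cases the limit is at most $d-1$.
\end{IEEEproof}

The corners of these functions play no role. In each counterexample the compact set $\cR_d$ misses a closed set of admissible points, and this persists under small uniform perturbations of $F$ on $[-1,1]$. The constants are therefore also optimal for smooth and strictly convex generators.

\section{Examples}\label{sec:ex}

Two of the extreme situations occur already for classical divergences. We describe them, and then turn to pairs for which nothing is lost.

\subsection{Total variation and Jensen--Shannon divergence}

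The total variation is $2\E|X|$, and the Jensen--Shannon divergence is $\E G(X)$ with
\[
G(x)=\sum_{n\geq1}\frac{x^{2n}}{2n(2n-1)}\leq x^2\ln2 .
\]
For $P=(\varepsilon,0,1-\varepsilon)$ and $Q=(0,\varepsilon,1-\varepsilon)$ the two divergences are $2\varepsilon$ and $\varepsilon\ln2$. Let $Y$ have mean zero, values $-\alpha$ and $\beta$, and $\E|Y|\leq\varepsilon$. Then $\min\{\alpha,\beta\}\leq\varepsilon$, and
\[
\E Y^2=\alpha\beta=\frac{\alpha+\beta}2\,\E|Y|\leq\frac{1+\varepsilon}2\,\varepsilon .
\]
So a binary pair with no larger total variation has at most the fraction $(1+\varepsilon)/2$ of the Jensen--Shannon divergence. The constant in (\ref{half}) is thus optimal for this pair of divergences.

\subsection{Two $\chi^2$-divergences and information divergence}

Sason \cite[Prop.~1 and Remark~1]{Sason} showed that on three points $D(P\Vert Q)$ can be arbitrarily small while $\chi^2(P\Vert Q)$ and $\chi^2(Q\Vert P)$ keep prescribed positive values. He also showed that on two points $D(P\Vert Q)$ is a positive continuous function of these two values. It is therefore bounded away from zero when both stay in a compact subset of $(0,\infty)$. Hence no constants in (\ref{box}) work for this triple on two points.

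\subsection{Pairs for which two points suffice}

For two divergences the path used in Lemma~\ref{key} also shows that the binary range has no holes.

\begin{proposition}
For $m=2$, every vertical or horizontal line meets $\cR_2$ in an interval, possibly empty.
\end{proposition}

\begin{IEEEproof}
By symmetry we consider vertical lines. Let $I(T_{v_1})$ and $I(T_{v_2})$ be finite with the same first coordinate $a$. If $a=0$, the points $I(T_{sv_j})$, $0\leq s\leq1$, join both of them to the origin along the line.

Let $a>0$ and take $v(\tau)$ as in Lemma~\ref{key}, so that $I_1(T_{v(\tau)})\geq a$. The function $s\mapsto I_1(T_{sv(\tau)})$ has the form $\E F_1(sY)$. It is convex, non-negative and zero at $0$, and hence strictly increasing where it is positive. It therefore takes the value $a$ at a unique $s(\tau)\in(0,1]$. Uniqueness and compactness show that $s(\tau)$ is continuous, and $s(0)=s(1)=1$. The curve $I(T_{s(\tau)v(\tau)})$ joins the two points within the line.
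\end{IEEEproof}

For two bounded divergences $\cR$ is compact, so $\cR=\cR_2$ if and only if the boundary of $\cR$ lies in $\cR_2$. Since $\cR$ is the convex hull of $\cR_2$ \cite{HV}, its extreme points lie in $\cR_2$. Thus the convex hull can be omitted without any loss whenever the boundary of $\cR$ contains no line segment.

\end{document}
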